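\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}

\newcommand{\bop}{\medskip\noindent{\bf Proof:}\quad}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\la}{\lambda}
\newcommand{\Hb}{\bar H}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathsf R}
\newcommand{\C}{\mathsf C}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\bump}{bump}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of positivity and standard tableaux statistics\\
for the $(q,t)$-Kostka coefficients $K_{\la\,(m2^a1^b)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
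\maketitle

{\small MR Subject Number: 05E05, 05E10}

\begin{abstract}
Zabrocki found operators that add a row of length $3$ or $4$ to a two column
Macdonald polynomial. He used them to write $K_{\la\mu}(q,t)$, for
$\mu=(32^a1^b)$ and $\mu=(42^a1^b)$, as a generating function for standard
tableaux. We give a short proof of these results, with the same operators and
the same statistics, that works for a first row of any length $m\ge2$. The
operator identity is read off from a Cauchy kernel in three variables. The
tableau formula comes from one lemma on rotating a word and one
antisymmetrization. The two column case is proved along the way.
\end{abstract}

\section{Introduction and Notation}

Our notation for partitions and symmetric functions is that of \cite{M}, and
scalars lie in $\mathbb Q(q,t)$. The conjugate of $\mu$ is $\mu'$, and a cell
$s$ of $\mu$ has arm $a(s)$ and leg $l(s)$. We put
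$(q;q)_k=(1-q)\cdots(1-q^k)$, and $\chi$ of a statement is $1$ if the statement
is true and $0$ if not. Square brackets denote plethystic substitution, and
$\Omega[Z]=\sum_{k\ge0}h_k[Z]$.

Let $P_\mu$ and $Q_\mu$ be the Macdonald polynomials. The integral form is
$J_\mu=c'_\mu Q_\mu$, where $c'_\mu=\prod_{s\in\mu}(1-q^{a(s)+1}t^{l(s)})$. The
$(q,t)$-Kostka coefficients are defined by
\[
H_\mu=H_\mu[X;q,t]=J_\mu\Big[\frac X{1-t}\Big]=\sum_\la K_{\la\mu}(q,t)\,s_\la[X].
\]

We use Jing's Hall-Littlewood vertex operators $H_k^t$ \cite{J} and their
transposes $\Hb_k^t$. The latter act on a function $f$ of degree $n$ by
$\Hb_k^tf=t^n\omega H_k^{1/t}\omega f$. The generating series are
\begin{equation}\label{vertex}
\begin{aligned}
\sum_{k\in\mathbb Z} z^kH_k^tf&=f\Big[X+\frac{t-1}z\Big]\Omega[zX],\\
\sum_{k\in\mathbb Z}(-z)^k\Hb_k^tf&=f\Big[tX+\frac{t-1}z\Big]\Omega[-zX].
\end{aligned}
\end{equation}

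\begin{thm}\label{vop}
For $m\ge2$ let
\begin{equation}\label{Hqt}
H_m^{qt}=(q;q)_{m-2}\sum_{j=0}^{m-2}h_j\Big[\frac X{1-q}\Big]
\Big(q^jH_{m-j}^t+(-1)^{m-j}q^{m-1}\Hb_{m-j}^t\Big).
\end{equation}
Then $H_m^{qt}H_{(2^a1^b)}=H_{(m2^a1^b)}$ for all $a,b\ge0$.
\end{thm}

The first three cases are Zabrocki's operators \cite{Z1,Z2}:\footnote{The arXiv
version of \cite{Z2} gives three expressions for $H_4^{qt}$. Ours equals the
first and the third. The second has a misprinted sign on the $e_1$ term.}
\begin{align*}
H_2^{qt}&=H_2^t+q\Hb_2^t,\\
H_3^{qt}&=(1-q)(H_3^t-q^2\Hb_3^t)+q\,e_1H_2^{qt},\\
H_4^{qt}&=(1-q)(1-q^2)(H_4^t+q^3\Hb_4^t)+q(1-q^2)e_1(H_3^t-q^2\Hb_3^t)
+q^2(h_2+qe_2)H_2^{qt}.
\end{align*}
From Theorem \ref{vop} we will deduce, in Theorem \ref{main}, that for
$\mu=(m2^a1^b)$
\begin{equation}\label{goal}
K_{\la\mu}(q,t)=\sum_Tt^{a_\mu(T)}q^{b_\mu(T)},
\end{equation}
where $T$ runs over the standard tableaux of shape $\la$. The statistics $a_\mu$
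and $b_\mu$ are non-negative integers given by the single formula
(\ref{stats}). For $m=3$ and $m=4$ they are the statistics of \cite{Z2}, and
(\ref{goal}) is the main theorem of that paper. Its refinement to classes of
tableaux is Corollary \ref{refined}.

The two column case of (\ref{goal}) was treated by Fishel \cite{Fi}, Zabrocki
\cite{Z1}, and Lapointe and Morse \cite{LM}. The proof in \cite{Z2} builds on
\cite{Z1} and on a formula of Stembridge \cite{St}. It checks the two operators
by comparing long Hall-Littlewood expansions. It then uses a sign reversing
involution and a separate calculation for each class of tableaux. Haiman
\cite{H} later proved positivity for all $\mu$ through the geometry of the
Hilbert scheme, which does not produce statistics. The formula of Haglund,
Haiman and Loehr \cite{HHL} led to combinatorial rules for two columns
\cite{HHL} and three columns \cite{B2}. The closest result to ours is that of
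Assaf \cite{A}, who gave a rule for all $\mu$ with $\mu_2\le2$. She starts from
the formula of \cite{HHL} and follows dual equivalence classes, case by case,
through a sequence of bijections of Foata type. Her statistics are defined
differently, and her method does not involve the operators.

Thus positivity for these shapes is known, and the point of this paper is the
proof. It uses none of the results just listed. It needs only four formulas from
Chapter VI of \cite{M} and the basic properties of Schensted insertion, and it
treats all $m$ at once. We have not seen (\ref{Hqt}) or (\ref{stats}) for
$m\ge5$ in the literature.

Several ideas are borrowed. Proving a raising formula by acting on the Cauchy
kernel is the method of Kirillov and Noumi \cite{KN}, and the polynomials in
three variables that appear in Section 2 are super Macdonald polynomials
\cite{SV}. The type of a tableau is due to Zabrocki \cite{Z1}, and Lemma
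\ref{rotate}(a) is a form of one of his propositions, with a new proof. Rotating
words and moving the first row of a tableau are the cyclage and catabolism of
Lascoux and Sch\"utzenberger \cite{LS,L}; Blasiak \cite{B1} used an invariance
under rotation of a similar kind. Rotation is combined with Weyl symmetrization
in \cite{SW} and \cite{BMP}.

\section{The Vertex operator $H_m^{qt}$}

In this section $z,u,v$ are variables. Let $T_z$, $T_u$ and $T_v$ be the
substitutions $z\mapsto qz$, $u\mapsto tu$ and $v\mapsto tv$, and put
$Y=-(u+v)\frac{1-q}{1-t}$. We need the following formulas from
\cite[Chapter VI]{M}.

\begin{itemize}
\item[(M1)] {\it The Cauchy identity} (4.13):
$\Omega[XZ/(1-q)]=\sum_\mu H_\mu[X]P_\mu[Z]/c'_\mu$.

\item[(M2)] {\it The branching rule} (7.9$'$), (7.14$'$), (6.24):
$P_\mu[z+Y]=\sum_\rho\psi_{\mu/\rho}\,z^{|\mu/\rho|}P_\rho[Y]$, summed over
horizontal strips $\mu/\rho$. The scalar $\psi_{\mu/\rho}$ is a product over
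cells in columns that miss the strip, so it is $1$ if the strip meets every
column of $\mu$.

\item[(M3)] {\it Duality} (5.1): $P_\rho[Y]=(-1)^{|\rho|}Q_{\rho'}(u,v;t,q)$.
Hence $P_\rho[Y]=0$ if $\rho_1>2$, and the $P_\rho[Y]$ with $\rho_1\le2$ are
linearly independent.

\item[(M4)] {\it The difference equation} (4.15), applied to the right side of
(M3): if $\nu=(2^a1^b)$, then $P_\nu[Y]$ is an eigenfunction of
$D=\frac{qu-v}{u-v}T_u+\frac{qv-u}{v-u}T_v$ with eigenvalue $qt^{a+b}+t^a$.
\end{itemize}

By (M1), the two series
\[
E=\Omega\Big[-\frac{(u+v)X}{1-t}\Big]
\qquad\text{and}\qquad
\Phi=\Omega\Big[\frac{zX}{1-q}\Big]E
\]
have the expansions
\begin{equation}\label{kernels}
E=\sum_{\nu_1\le2}\frac{H_\nu[X]P_\nu[Y]}{c'_\nu},\qquad
\Phi=\sum_\mu\frac{H_\mu[X]P_\mu[z+Y]}{c'_\mu}.
\end{equation}
So $E$ contains all of the two column Macdonald polynomials. We apply all of the
$H_m^{qt}$ to it at once, and express the result by means of the operator
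\begin{multline*}
\D=\frac1{(z-u)(z-v)}+\frac{v-qu}{(u-v)(u-z)(v-qz)}\,T_zT_u\\
+\frac{u-qv}{(v-u)(v-z)(u-qz)}\,T_zT_v+\frac q{(qz-u)(qz-v)}\,T_z^2T_uT_v .
\end{multline*}

\begin{lemma}\label{onE}
$\displaystyle\sum_{m\ge2}\frac{z^{m-2}}{(q;q)_{m-2}}\,H_m^{qt}E=\D\Phi$.
\end{lemma}

\bop
For a power series $f(z)=\sum_rf_rz^r$, the terms of $f(z)\,\Omega[(u+v)/z]$ of
degree at least $2$ in $z$ add up to $z^2(\Delta f)(z)$, where $\Delta f$ is the
second divided difference
\[
(\Delta f)(z)=\sum_{r\ge2}f_r\,h_{r-2}(z,u,v)
=\frac{f(z)}{(z-u)(z-v)}+\frac{f(u)}{(u-z)(u-v)}+\frac{f(v)}{(v-z)(v-u)}.
\]
Write $h(z)=\Omega[zX]$. Adding $(t-1)/z$ to $X$ multiplies $E$ by
$\Omega[(u+v)/z]$, and $E[tX]=h(u)h(v)E$. So (\ref{vertex}) gives
\[
\sum_{k\ge2}z^{k-2}H_k^tE=E\cdot(\Delta h)(z),\qquad
\sum_{k\ge2}(-z)^{k-2}\Hb_k^tE=E\cdot h(u)h(v)\,(\Delta\tfrac1h)(z).
\]
By (\ref{Hqt}) with $k=m-j$, the left side of the lemma is
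\begin{multline*}
\Omega\Big[\frac{qzX}{1-q}\Big]\sum_{k\ge2}
\Big(z^{k-2}H_k^t+q(-qz)^{k-2}\Hb_k^t\Big)E\\
=(T_z\Phi)\Big((\Delta h)(z)+q\,h(u)h(v)\,(\Delta\tfrac1h)(qz)\Big).
\end{multline*}
The last factor is a combination of $h(z)$, $h(u)$, $h(v)$ and $h(u)h(v)/h(qz)$
whose coefficients are the four coefficients of $\D$. For instance, $h(u)$ has
coefficient
\[
\frac1{(u-z)(u-v)}+\frac q{(v-qz)(v-u)}=\frac{v-qu}{(u-v)(u-z)(v-qz)}.
\]
Since $T_z\Phi=\Phi/h(z)$, $T_u\Phi=h(u)\Phi$ and $T_v\Phi=h(v)\Phi$, multiplying
$T_z\Phi$ by these four series gives $\Phi$, $T_zT_u\Phi$, $T_zT_v\Phi$ and
$T_z^2T_uT_v\Phi$.
\eop

\begin{lemma}\label{onP}
If $\mu=(m,\nu)$ with $m\ge2$ and $\nu=(2^a1^b)$, then
\[
\D P_\mu[z+Y]=(1-q^mt^{a+b})(1-q^{m-1}t^a)\,z^{m-2}P_\nu[Y].
\]
For every other partition $\mu$ we have $\D P_\mu[z+Y]=0$.
\end{lemma}

\bop
By Lemma \ref{onE}, each homogeneous component in $X$ of $\D\Phi$ is a polynomial
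in $z$. By (\ref{kernels}), so is $\D P_\mu[z+Y]$.

A term of (M2) is zero unless $\mu_2\le\rho_1\le2$. Thus $P_\mu[z+Y]=0$ if
$\mu_2>2$. Otherwise every power $z^e$ that occurs has $\mu_1-2\le e\le\mu_1$,
and the top term is $z^{\mu_1}P_\nu[Y]$, where $\nu$ is $\mu$ without its first
row.

The coefficients of $\D$ have no pole at $z=0$ and are $O(z^{-2})$ as
$z\to\infty$. So the polynomial $\D P_\mu[z+Y]$ has degree at most $\mu_1-2$ in
$z$, and it has no term of lower degree. It is therefore zero if $\mu_1<2$. If
$\mu_1=m\ge2$, it is a multiple of $z^{m-2}$, and letting $z\to\infty$ shows that
the multiplier is
\[
\big(1-q^{m-1}D+q^{2m-1}T_uT_v\big)P_\nu[Y].
\]
Here $T_uT_v$ acts as $t^{2a+b}$ and $D$ acts as in (M4), which gives the stated
product.
\eop

\bop (of Theorem \ref{vop})
The cells in the first row of $(m,\nu)$ contribute
\[
c'_{(m,\nu)}/c'_\nu=(1-q^mt^{a+b})(1-q^{m-1}t^a)\,(q;q)_{m-2}.
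\]
Substitute (\ref{kernels}) into Lemma \ref{onE} and use Lemma \ref{onP}. This
gives
\[
\sum_{m\ge2}\sum_{\nu_1\le2}\frac{z^{m-2}P_\nu[Y]}{(q;q)_{m-2}\,c'_\nu}\,H_m^{qt}H_\nu
=\sum_{m\ge2}\sum_{\nu_1\le2}\frac{z^{m-2}P_\nu[Y]}{(q;q)_{m-2}\,c'_\nu}\,H_{(m,\nu)} .
\]
The polynomials $z^{m-2}P_\nu[Y]$ are linearly independent by (M3).
\eop

\section{Tableaux, charge, and type}

From now on $u,v,w$ are words, and the letters of a word are always distinct. A
statistic of a word is computed after renumbering its letters $1,2,\dots$ in
order of size. The reverse of $w$ is $w^*$, and $w|_{\le j}$, $w|_{>j}$,
$w|_{\ge j}$ denote the subwords formed by the indicated letters. We identify a
standard tableau $T$, of shape $\la(T)$, with its reading word, which lists the
rows from the last to the first.

For a permutation $w$ of $1,\dots,n$, let $\Des(w)$ be the set of $i$ such that
$i+1$ is to the left of $i$. The major index and the charge are
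\[
\maj(w)=\sum_{i\in\Des(w)}i,\qquad c(w)=\sum_{i<n,\ i\notin\Des(w)}(n-i).
\]
Moving a letter $x>1$ from the front of $w$ to the back raises the charge by
$(n-x+1)-(n-x)=1$. Deleting a final letter $1$ does not change it. Hence
\begin{equation}\label{charge}
c(u\,1\,v)=c(vu)+|v| .
\end{equation}

Knuth equivalence is written $\sim$. The first three facts below are in
\cite{Fu}. The fourth is \cite[Proposition 7.19.11]{S} together with the Cauchy
identity, and its two forms correspond under evacuation.

\begin{fact}\label{knuth}
Each word $w$ is Knuth equivalent to exactly one tableau $P(w)$, and $P(w^*)$ is
the transpose of $P(w)$. Knuth equivalence is preserved by concatenation,
reversal, and restriction to an interval of letters. In particular $\Des$ and
$c$ are constant on Knuth classes.
\end{fact}

Insert the letters of $w$, from left to right, into a single row. A letter larger
than all those in the row is appended. Any other letter replaces the least letter
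that exceeds it, which is said to be bumped. Let $\row(w)$ be the final row, and
let $\bump(w)$ be the word of bumped letters in the order in which they left.

\begin{fact}\label{insert}
We have $w\sim\bump(w)\row(w)$. The first row of $P(w)$ is $\row(w)$ and the other
rows form $P(\bump(w))$. When an increasing word is inserted into a row, the
letters that bump come before the letters that are appended, and the bumped
letters form an increasing subword of the original row.
\end{fact}

A {\it weight} is a function $\phi$ on the permutations of $1,\dots,n$ that is
constant on Knuth classes. Its generating function is
$F_\phi=\sum_T\phi(T)s_{\la(T)}$, summed over the standard tableaux of size $n$.

\begin{fact}[RSK]\label{rsk}
In $p$ variables,
\[
F_\phi(x_1,\dots,x_p)=\sum\phi(r_p\cdots r_2r_1)\,x_1^{|r_1|}x_2^{|r_2|}\cdots x_p^{|r_p|},
\]
summed over all ways of distributing $1,\dots,n$ among increasing, possibly
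empty, words $r_1,\dots,r_p$.
\end{fact}

Let $\phi$ be a weight on $j$ letters and $\psi$ any weight. The small letters and
the large letters are distributed independently, so Fact \ref{rsk} shows that
\begin{equation}\label{product}
\text{the weight }\ w\mapsto\phi(w|_{\le j})\,\psi(w|_{>j})\
\text{ has generating function }F_\phi F_\psi .
\end{equation}

\begin{fact}\label{majfact}
With sums over the standard tableaux of size $n$,
\[
(q;q)_n\,h_n\Big[\frac X{1-q}\Big]=\sum_Tq^{\maj(T)}s_{\la(T)}
=\sum_Tq^{\sum_{i\in\Des(T)}(n-i)}s_{\la(T)} .
\]
\end{fact}

The {\it type} $\tau(w)$ is a sequence of $\lfloor|w|/2\rfloor$ symbols $\R$ (row)
and $\C$ (column). It is empty if $|w|\le1$. Otherwise call the two smallest
letters $1$ and $2$.
\begin{itemize}
\item If $1$ is to the left of $2$, write $\row(w)=12v$ and $\bump(w)=u$. Then
$\tau(w)=(\R,\tau(vu))$.
\item If $2$ is to the left of $1$, then $\tau(w)$ is $\tau(w^*)$ with $\R$ and
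$\C$ exchanged.
\end{itemize}
By Facts \ref{knuth} and \ref{insert} and induction, $\tau$ is constant on Knuth
classes. Reversing any word exchanges $\R$ and $\C$. The first $a$ entries of
$\tau(T)$ are the $(2^a1^b)$-type of \cite{Z1,Z2}.

\begin{example}\rm
The word $351624$ has final row $124$ and bumps $356$, so its type is
$(\R,\tau(4356))$. The reverse $6534$ of $4356$ has type
$(\R,\tau(65))=(\R,\C)$. Hence $\tau(351624)=(\R,\C,\R)$.
\end{example}

The next lemma says that the recursion for $\tau$ remains valid when $12v$ is not
the first row.

\begin{lemma}\label{rotate}
{\rm(a)} If $v$ is increasing, then $\tau(u\,12\,v)=(\R,\tau(vu))$.

{\rm(b)} If $w\sim w'ij$ or $w\sim jiw'$, where $i<j<x$ are letters, then
$\tau(wx)=\tau(xw)$.
\end{lemma}

\bop
We prove both parts by induction on the total number of letters.

(a) Let $u'=\bump(u)$. If $\row(u)$ has at most two letters, then $12$ bumps all
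of them. So $u12v$ has final row $12v$ and bumps $u'\row(u)\sim u$, and (a) is
the definition.

Otherwise write $\row(u)=ijs$, where $i,j$ are letters and $s$ is a word.
Inserting $12$ bumps $ij$ and leaves the row $12s$. Inserting $v$ then bumps a
subword $s'$ of $s$ and leaves a row $12v'$, with $s'v'\sim sv$. Thus
$\tau(u12v)=(\R,\tau(v'u'ijs'))$. The words $ijs'$ and $ijs$ are increasing, so
(b) lets us rotate $s'$ and $s$ one letter at a time:
\[
\tau(v'u'ijs')=\tau(s'v'u'ij)=\tau(svu'ij)=\tau(vu'ijs)=\tau(vu).
\]

(b) We may take $w$ equal to $w'ij$ or to $jiw'$. The two smallest letters $1,2$
of $wx$ lie in $w$. The statement is unchanged by reversal, so we may assume that
$1$ is to the left of $2$. Write $\row(w)=12v$ and $\bump(w)=u$. Since
$xw\sim xu\,12\,v$, part (a) gives
\[
\tau(xw)=(\R,\tau(vxu)).
\]
If $vx$ is increasing, this equals $\tau(wx)$ by definition. If not, then $x$
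bumps a letter $y>x$ from $v$ and leaves a row $v'$, with $vx\sim yv'$. In that
case
\[
\tau(xw)=(\R,\tau(y\,v'u)),\qquad\tau(wx)=(\R,\tau(v'u\,y)),
\]
and it is enough to check that the word $v'u$ and the letter $y$ satisfy the
hypothesis of (b).

Suppose $w=w'ij$. The word $ijx$ is increasing and $x$ bumps $y$. By Fact
\ref{insert}, $i$ and $j$ bumped letters $i'<j'<y$. So $v'u$ ends in $i'j'$.

Suppose $w=jiw'$. Then $u$ begins with $j$. The row $v'$ contains $x>j$, so
inserting $j$ into $v'$ bumps a letter $j'$ with $j<j'\le x<y$, and leaves a row
whose first letter $i'$ is at most $j$. So $v'u$ is Knuth equivalent to a word
beginning with $j'i'$, and $i'<j'<y$.
\eop

Reversing the words in part (a) gives
\begin{equation}\label{coltype}
\tau(u\,21\,v)=(\C,\tau(vu))\qquad\text{if $u$ is decreasing.}
\end{equation}

\section{Statistics for $\mu=(m2^a1^b)$}

We first describe the action of the Hall-Littlewood operators on the generating
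function of an arbitrary weight.

\begin{prop}\label{action}
Let $k\ge1$, and let $\phi$ and $\psi$ be weights on $n+k$ and $n$ letters.

{\rm(a)} Suppose that $\phi$ vanishes unless $1,2,\dots,k$ occur from left to
right, and that $\phi(u\,12\cdots k\,v)=t^{|v|}\psi(vu)$ whenever $v$ is
increasing. Then $F_\phi=H_k^tF_\psi$.

{\rm(b)} Suppose that $\phi$ vanishes unless $1,2,\dots,k$ occur from right to
left, and that $\phi(u\,k\cdots21\,v)=t^{|v|}\psi(vu)$ whenever $u$ is
decreasing. Then $F_\phi=\Hb_k^tF_\psi$.
\end{prop}

\bop
(a) Work in $p$ variables $X=x_1+\cdots+x_p$, for any $p$. Put
$x^\delta=x_1^{p-1}x_2^{p-2}\cdots x_{p-1}$ and
\[
\pi(f)=\prod_{i<j}(x_i-x_j)^{-1}\sum_{\sigma\in S_p}\sgn(\sigma)\,\sigma(x^\delta f).
\]
The map $\pi$ is linear over the symmetric polynomials, and $\pi(x_1^l)=h_l$ for
$l\ge0$ by the bialternant formula. In particular $\pi(F_\phi)=F_\phi$.

In Fact \ref{rsk}, let $x_iG_i$ be the sum of the terms in which the letter $1$
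lies in $r_i$, so that $F_\phi=\sum_ix_iG_i$. These terms come from words
$r_p\cdots r_{i+1}\,1\,r_i'\,r_{i-1}\cdots r_1$. Once the part up to the letter
$1$ is fixed, $\phi$ is a weight of the part after it. So $G_i$ is symmetric in
$x_1,\dots,x_i$, by Fact \ref{rsk} again. For $i\ge2$ the monomial $x^\delta x_i$
is also symmetric in $x_{i-1}$ and $x_i$, and hence $\pi(x_iG_i)=0$. Therefore
$F_\phi=\pi(x_1G_1)$.

A non-zero term of $x_1G_1$ has $r_1=12\cdots k\,v$ with $v$ increasing. Since
$F_\psi$ is symmetric,
\[
x_1G_1=x_1^k\sum\psi(v\,r_p\cdots r_2)\,(tx_1)^{|v|}x_2^{|r_2|}\cdots x_p^{|r_p|}
=x_1^k\,F_\psi[X+(t-1)x_1].
\]
Write $F_\psi[X+(t-1)y]=\sum_jf_j[X]\,y^j$. Then
$F_\phi=\sum_jf_j\,\pi(x_1^{k+j})=\sum_jf_jh_{k+j}$, which is $H_k^tF_\psi$ by
(\ref{vertex}).

(b) The weights $w\mapsto\phi(w^*)$ and $w\mapsto t^n\psi(w^*)$ satisfy the
hypothesis of (a) with $1/t$ in place of $t$. Their generating functions are
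$\omega F_\phi$ and $t^n\omega F_\psi$, by Fact \ref{knuth}. Hence
$F_\phi=t^n\omega H_k^{1/t}\omega F_\psi$.
\eop

Now fix $\nu=(2^a1^b)$ and $n=2a+b$. For a permutation $w$ of $1,\dots,n$, the two
column statistics of \cite{Z1} are
\begin{equation}\label{twocol}
a_\nu(w)=c(w)-\sum_{i=1}^a(n+1-2i)\,\chi(\tau(w)_i=\R),\qquad
b_\nu(w)=\sum_{i=1}^a\chi(\tau(w)_i=\C).
\end{equation}
Let $\mu=(m,\nu)$ with $m\ge2$. For a permutation $w$ of $1,\dots,m+n$, write
$\tau(w|_{\ge m-1})=(\tau_0,\tau_1,\tau_2,\dots)$ and define
\begin{equation}\label{stats}
\begin{aligned}
a_\mu(w)&=c(w|_{\ge m})-\sum_{i=1}^a(n+1-2i)\,\chi(\tau_i=\R),\\
b_\mu(w)&=\maj(w|_{\le m})+\sum_{i=1}^a\chi(\tau_i=\C).
\end{aligned}
\end{equation}
Both are constant on Knuth classes. For $m=2$ they agree with (\ref{twocol}) for
the shape $(2^{a+1}1^b)$, because then $c(w|_{\ge2})=c(w)-(n+1)\chi(\tau_0=\R)$
and $\maj(w|_{\le2})=\chi(\tau_0=\C)$.

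The monomial
\[
g(w)=t^{a_\mu(w)}\,q^{\,b_\mu(w)-\maj(w|_{\le m})}
\]
depends only on the subword formed by the $n+2$ largest letters of $w$. So we
may use one symbol $g$ for all $m$. Let $k\ge2$, and let $w$ be a permutation of
$1,\dots,n+k$ of the form $u\,12\cdots k\,v$ with $v$ increasing, or of the form
$u\,k\cdots21\,v$ with $u$ decreasing. Then $c(w|_{\ge k})=c(vu)+|v|$ by
(\ref{charge}), and $(\tau_1,\tau_2,\dots)=\tau(vu)$ by Lemma \ref{rotate}(a) or
(\ref{coltype}). Therefore
\begin{equation}\label{recursion}
g(w)=t^{|v|}\cdot t^{a_\nu(vu)}q^{b_\nu(vu)} .
\end{equation}
Every permutation of $1,\dots,n+2$ is Knuth equivalent to one of these words with
$k=2$. So (\ref{recursion}) shows, by induction on $a$, that $a_\mu\ge0$.

To record descents, take new variables $q_1,q_2,\dots$ and put $q_0=1$. For a
permutation $w$ of at least $j$ letters let
$d_j(w)=\prod_{i\in\Des(w),\,i<j}q_i$, and let $U_j=\sum_Sd_j(S)s_{\la(S)}$,
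summed over the standard tableaux of size $j$. Define
\begin{equation}\label{calH}
\mathcal H_m=\sum_{j=0}^{m-2}U_j\prod_{i=j+1}^{m-2}(1-q_i)\cdot
\Big(q_jH_{m-j}^t+(-1)^{m-j}q_{m-1}\Hb_{m-j}^t\Big).
\end{equation}
By Fact \ref{majfact}, setting $q_i=q^i$ turns $\mathcal H_m$ into $H_m^{qt}$.

\begin{prop}\label{step}
Let $G_\nu$ be the generating function of the weight $t^{a_\nu}q^{b_\nu}$. Then
\[
\mathcal H_mG_\nu=\sum_Td_m(T)\,g(T)\,s_{\la(T)},
\]
summed over the standard tableaux of size $m+n$.
\end{prop}

\bop
For $k\ge2$, let $\phi_k$ be the weight on $n+k$ letters that equals $g$ when
$1,\dots,k$ occur from left to right and is zero otherwise. Define $\bar\phi_k$
in the same way with the order from right to left. By (\ref{recursion}) and
Proposition \ref{action},
\[
F_{\phi_k}=H_k^tG_\nu,\qquad F_{\bar\phi_k}=\Hb_k^tG_\nu .
\]

Fix a permutation $w$ of $1,\dots,m+n$ and put $\epsilon_i=\chi(i\in\Des(w))$.
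For $i\ge1$,
\[
d_{i+1}=q_id_i+(1-q_i)(1-\epsilon_i)\,d_i=d_i+(q_i-1)\epsilon_i\,d_i .
\]
Start from $d_{m-1}$ and apply either formula repeatedly, each time to the last
term. Since $d_1=d_0=q_0=1$, we get
\[
d_{m-1}=\sum_{j=0}^{m-2}q_jd_j\prod_{i=j+1}^{m-2}(1-q_i)(1-\epsilon_i)
=\sum_{j=0}^{m-2}d_j\prod_{i=j+1}^{m-2}(q_i-1)\epsilon_i .
\]
Now $d_m=(1-\epsilon_{m-1})d_{m-1}+q_{m-1}\epsilon_{m-1}d_{m-1}$. Use the first
sum in the first term and the second sum in the second term, and multiply by
$g(w)$. The result is
\[
d_m(w)g(w)=\sum_{j=0}^{m-2}d_j(w|_{\le j})\prod_{i=j+1}^{m-2}(1-q_i)\cdot
\Big(q_j\phi_{m-j}+(-1)^{m-j}q_{m-1}\bar\phi_{m-j}\Big)(w|_{>j}).
\]
Take generating functions, using (\ref{product}).
\eop

\begin{thm}\label{main}
For $m\ge2$, $a,b\ge0$ and $\mu=(m2^a1^b)$,
\[
H_\mu[X;q,t]=\sum_Tt^{a_\mu(T)}q^{b_\mu(T)}s_{\la(T)}[X],
\]
summed over the standard tableaux of size $m+2a+b$. In particular
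$K_{\la\mu}(q,t)$ is a polynomial with non-negative integer coefficients.
\end{thm}

\bop
Call the right side $G_\mu$. Proposition \ref{step} with $q_i=q^i$ says that
$G_{(m,\nu)}=H_m^{qt}G_\nu$, and Theorem \ref{vop} says that
$H_{(m,\nu)}=H_m^{qt}H_\nu$. Hence
\[
G_\mu=H_m^{qt}(H_2^{qt})^aG_{(1^b)},\qquad H_\mu=H_m^{qt}(H_2^{qt})^aH_{(1^b)} .
\]
Finally $J_{(1^b)}=(t;t)_b\,e_b$, and applying $\omega$ to Fact \ref{majfact} gives
\[
H_{(1^b)}=(t;t)_b\,e_b\Big[\frac X{1-t}\Big]=\sum_Tt^{c(T)}s_{\la(T)}=G_{(1^b)} .
\]
\eop

Since $G_\nu=H_\nu$, the individual coefficients in Proposition \ref{step} give
the following refinement.

\begin{cor}\label{refined}
For $I\subseteq\{1,\dots,m-1\}$, let $H^I$ be the coefficient of
$\prod_{i\in I}q_i$ in $\mathcal H_m$. Then
\[
H^IH_{(2^a1^b)}=\sum_Tt^{a_\mu(T)}q^{\,b_\mu(T)-\sum_{i\in I}i}\,s_{\la(T)},
\]
summed over the standard tableaux of size $m+2a+b$ with $\Des(T|_{\le m})=I$.
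\end{cor}

For $m=3$ and $m=4$, formula (\ref{calH}) reads
\begin{align*}
\mathcal H_3&=(1-q_1)(H_3^t-q_2\Hb_3^t)+e_1(q_1H_2^t+q_2\Hb_2^t),\\
\mathcal H_4&=(1-q_1)(1-q_2)(H_4^t+q_3\Hb_4^t)+(1-q_2)\,e_1(q_1H_3^t-q_3\Hb_3^t)\\
&\qquad+(h_2+q_1e_2)(q_2H_2^t+q_3\Hb_2^t).
\end{align*}
Their coefficients are the operators that \cite{Z2} attaches to the standard
tableaux of sizes $3$ and $4$. Two pairs of tableaux of size $4$ share an operator
there, and these are the two pairs that share a descent set.

\medskip\noindent
{\bf Remark:} We check that (\ref{stats}) gives the statistics of \cite{Z2} for
$m=3,4$. With $S=T|_{\le m}$, those statistics are
\[
c(T)-\alpha_S-\beta_Sn-\sum_{i=1}^a(n+1-2i)\,\chi(\tau(\theta_ST)_i=\R)
\qquad\text{and}\qquad\gamma_S+b_\nu(\theta_ST).
\]
The listed constants are $\alpha_S=c(S)$, $\beta_S=m-1-|\Des(S)|$ and
$\gamma_S=\maj(S)$.\footnote{For size $3$ we follow the propositions of
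\cite{Z2}. Table 1 of the arXiv version interchanges the two values of $\alpha_S$
for shape $(2,1)$.} The definition of charge then gives
$c(T)-\alpha_S-\beta_Sn=c(T|_{\ge m})$. To form $\theta_ST$, one takes a listed
$k\ge2$ for which the $k$ largest letters of $S$ occur in monotone order. One reads
the renumbered tableau $P(T|_{>m-k})$ by rows as $u\,12\cdots k\,v$ or by columns
as $u\,k\cdots21\,v$, and sets $\theta_ST=P(vu)$. As in the derivation of
(\ref{recursion}), we have $\tau(\theta_ST)=(\tau_1,\tau_2,\dots)$. So the two
definitions agree.

\begin{example}\rm
Let $\la=\mu=(3,2)$, so that $m=3$, $a=1$ and $n=2$. The five standard tableaux of
shape $\la$ have the following statistics.
\[
\begin{array}{c|ccc|c}
T&(\tau_0,\tau_1)&c(T|_{\ge3})&\maj(T|_{\le3})&t^{a_\mu(T)}q^{b_\mu(T)}\\\hline
45\,123&(\R,\R)&1&0&1\\
25\,134&(\R,\R)&2&1&qt\\
24\,135&(\R,\C)&1&1&q^2t\\
34\,125&(\C,\R)&3&2&q^2t^2\\
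35\,124&(\C,\C)&2&2&q^3t^2
\end{array}
\]
Thus $K_{(3,2)(3,2)}(q,t)=1+qt+q^2t+q^2t^2+q^3t^2$.
\end{example}

\end{document}
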